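# A telescoping series for additive realizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briceño and Iommi, extending a theorem of Cuneo, proved that an asymptotically additive set map on an amenable group agrees with an additive one up to an error $o(|F|)$. The known proofs obtain the additive map as a limit in a quotient by weak coboundaries. We instead write it down as a series in the values of the given map, and verify it by telescoping. The proof takes half a page and quotes no result. Telescoping also gives a short proof of the relative version of the theorem.

## 1. Introduction

### Setting

Let $G$ be a countable amenable group and $(V,\|\cdot\|)$ a complete seminormed space. Let $\pi$ be a linear representation of $G$ on $V$ with $\|\pi(g)x\|\le C\|x\|$ for all $g$ and $x$. The letters $E,F,K$ denote nonempty finite subsets of $G$. Put
$$A_Fx=\frac1{|F|}\sum_{g\in F}\pi(g^{-1})x .$$

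A set $F$ is *$(K,\delta)$-invariant* if $|KF\triangle F|\le\delta|F|$. Amenability says that such sets exist for every $K$ and $\delta>0$. A statement holds *for all sufficiently invariant $F$* if, for some $(K,\delta)$, it holds for all $(K,\delta)$-invariant $F$. Limits and upper limits as $F\to G$ are taken in this sense. For $h\in K$ we have
$$\tfrac12|hF\triangle F|\le |KF\triangle F|\le\sum_{k\in K}|kF\triangle F| .$$
So finitely many invariance requirements are implied by a single one, and $|hF\triangle F|/|F|\to0$ for each $h\in G$.

Following [BI], consider set maps $F\mapsto\varphi(F)\in V$ that are bounded ($\sup_F\|\varphi(F)\|/|F|<\infty$) and equivariant ($\varphi(Fg^{-1})=\pi(g)\varphi(F)$). Such a map $\psi$ is *additive* if $\psi(E\sqcup F)=\psi(E)+\psi(F)$.

The additive maps are exactly the maps $\psi(F)=|F|A_Fv$ with $v\in V$. Indeed, these maps are bounded, equivariant and additive. Conversely, an additive map is determined by its values $\psi(\{g\})=\pi(g^{-1})\psi(\{1_G\})$.

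Given $\varphi$, write
$$a_F=\frac{\varphi(F)}{|F|},\qquad d(v)=\limsup_{F\to G}\|a_F-A_Fv\| .$$
The map $\varphi$ is *asymptotically additive* if $\inf_V d=0$. A vector $v$ with $d(v)=0$ is an *additive realization* of $\varphi$. The main theorem of [BI] (Theorem 1 and Corollary 1 there) says that every asymptotically additive set map has an additive realization.

### Previous work

Feng and Huang [FH] introduced asymptotically additive sequences of continuous functions. Cuneo, Jakšić, Pillet and Shirikyan [CJPS, Remark 6.6] asked whether these always have additive realizations. Cuneo [C, Theorems 1.2 and 2.1] proved that they do, and more generally treated the powers of any linear contraction of a Banach space. Holanda [H] deduced the result for suspension flows. Briceño and Iommi [BI] proved the theorem stated above, together with a relative version.

The simplest earlier proof that I know is Cuneo's, which [BI] extends to groups. It passes to the quotient of $V$ by the closed span of the coboundaries, compares the quotient norm with the asymptotic size of averages, and invokes the completeness of quotient spaces. As Cuneo notes in his introduction, it produces the realization only as a limit in that quotient.

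### What is new

We give a formula for the realization and verify it directly in $V$.

**Theorem 1.** *Let $(a_F)$ be any family in $V$ with $\inf_V d=0$. There are sets $F_1,F_2,\dots$ such that the series*
$$v=a_{F_1}+\sum_{n\ge1}\bigl(a_{F_{n+1}}-A_{F_{n+1}}a_{F_n}\bigr)\tag{1}$$
*converges absolutely and $d(v)=0$.*

Taking $a_F=\varphi(F)/|F|$ and $\psi(F)=|F|A_Fv$ gives the main theorem of [BI] at full strength. If the seminorm is not a norm, $v$ may be any limit of the partial sums.

Section 2 contains the whole proof, and Section 3 compares it with the earlier one. Sections 4 and 5 treat the relative theorem and other kinds of averages.

## 2. Proof of Theorem 1

For all $x,y\in V$ and all $E$,
$$d(x)\le d(y)+C\|x-y\|,\tag{2}$$
$$d(x+A_Ey)=d(x+y).\tag{3}$$
Inequality (2) holds because $\|A_F(x-y)\|\le C\|x-y\|$. Identity (3) says that averages can be erased inside $d$. It holds because $A_F\pi(h^{-1})=A_{hF}$, so that
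$$\|A_FA_Ey-A_Fy\|\le\max_{h\in E}\|A_{hF}y-A_Fy\|\le C\|y\|\max_{h\in E}\frac{|hF\triangle F|}{|F|}\xrightarrow[F\to G]{}0 .$$

**Step 1: $d(a_E)\to0$ as $E\to G$.** For any $u\in V$, (2) and (3) give
$$d(a_E)\le d(A_Eu)+C\|a_E-A_Eu\|=d(u)+C\|a_E-A_Eu\| .$$
Hence $\limsup_{E\to G}d(a_E)\le(1+C)\,d(u)$, and $d(u)$ can be made arbitrarily small.

**Step 2: choose the sets.** Take $F_1$ with $d(a_{F_1})<1/2$. Suppose $d(a_{F_n})<2^{-n}$. By the definition of $d$ and by Step 1, all sufficiently invariant $F$ satisfy
$$\|a_F-A_Fa_{F_n}\|<2^{-n}\qquad\text{and}\qquad d(a_F)<2^{-n-1}.$$
Let $F_{n+1}$ be such a set. Then the series (1) converges absolutely, and it has a sum $v$ because $V$ is complete.

**Step 3: telescope.** Let $s_N$ be the partial sum of (1) over $n<N$. Erasing its averages one at a time by (3), we get
$$d(s_N)=d\Bigl(a_{F_1}+\sum_{n<N}(a_{F_{n+1}}-a_{F_n})\Bigr)=d(a_{F_N})\to0 .$$
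By (2), $d(v)\le d(s_N)+C\|v-s_N\|\to0$. Thus $d(v)=0$. ∎

## 3. Comparison with the earlier proof

Let $\mathcal L$ be the span of the coboundaries $x-\pi(g)x$, and let $\|\cdot\|_*$ be the quotient norm of $V/\overline{\mathcal L}$. The proof in [BI], which follows [C], has five parts.

1. Averages of elements of $\overline{\mathcal L}$ tend to zero, by the Følner estimate and an approximation argument.
2. One has $\limsup_F\|A_Fx\|\le C\|x+\overline{\mathcal L}\|_*$.
3. One has $\|x+\overline{\mathcal L}\|_*\le\inf_F\|A_Fx\|$.
4. The space $V/\overline{\mathcal L}$ is complete. This is quoted.
5. The classes of a minimizing sequence for $d$ are Cauchy by part 3 and converge by part 4. Any representative of the limit is a realization by part 2.

Section 2 needs no coboundary space, closure, quotient or comparison of norms. It keeps two classical ingredients: the Følner estimate, and the summation of an absolutely convergent series, which in the earlier proof is hidden inside part 4.

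Some such use of completeness is unavoidable. For the trivial representation, $\inf d=0$ says exactly that $(a_F)$ is Cauchy as $F\to G$, and Section 2 becomes the textbook proof that it converges.

Step 1 has precedents for sequences $(f_k)$ of functions. The use of $f_k/k$ as approximate realizations appears in [FH, Proposition A.5] and [CJPS, Section 6]. Cuneo also deduces from his theorem that the classes of $f_k/k$ converge in the quotient [C, Remark 2.4].

The vectors $a_F$ themselves need not converge in $V$, which is the reason for passing to a quotient. The observation behind (1) is that inserting one average in each term of the telescoping series makes it converge in $V$, while $d$ does not detect the insertion.

## 4. The relative theorem

The second theorem of [BI] locates the realizations when the approximants come from a prescribed set. Its proof there uses isomorphism theorems between several quotient spaces, and the asymptotic completeness of the space of set maps. Telescoping makes these unnecessary.

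For a nonempty set $W\subseteq V$, let $\mathcal L_W$ be the span of $\{w-\pi(g)w: w\in W,\ g\in G\}$. Let $R=\{v:d(v)=0\}$.

**Theorem 2** ([BI, Theorem 2]). *We have $\inf_W d=0$ if and only if $R$ meets $\overline{W+\mathcal L_W}$. In that case $R$ is a coset of $\overline{\mathcal L}$ contained in $\overline{W+\mathcal L}$, and exactly one of the following holds: $R$ meets $W$, or $R$ meets $V\setminus(W+\overline{\mathcal L})$.*

*Proof.* The triangle inequality gives
$$\limsup_{E\to G}\|A_E(x-y)\|\le d(x)+d(y).\tag{4}$$
Since $\pi(g)=A_{\{g^{-1}\}}$, identity (3) shows that $d$ is invariant under translation by $\mathcal L$. By (2), it is also invariant under translation by $\overline{\mathcal L}$.

Suppose $\inf_W d=0$. Choose $w_n\in W$ with $d(w_n)<2^{-n}$. By (4), choose $E_n$ with $\|A_{E_n}(w_{n+1}-w_n)\|<2^{1-n}$, and put
$$v=w_1+\sum_{n\ge1}A_{E_n}(w_{n+1}-w_n).\tag{5}$$
Since $A_Ew-w\in\mathcal L_W$ for $w\in W$, the partial sum $s_N$ over $n<N$ lies in $w_N+\mathcal L_W$. Hence $v\in\overline{W+\mathcal L_W}$. Also $d(s_N)=d(w_N)\to0$, so $d(v)=0$ by (2).

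Conversely, suppose $w_n+\ell_n\to v\in R$ with $w_n\in W$ and $\ell_n\in\mathcal L_W$. Then $d(w_n)=d(w_n+\ell_n)\to0$ by (2).

Now fix $v\in R\cap\overline{W+\mathcal L_W}$. If $v'\in R$ and $y=v'-v$, then $y-A_Ey\in\mathcal L$, and $\|A_Ey\|\to0$ by (4). So $y\in\overline{\mathcal L}$. Together with translation invariance, this gives
$$R=v+\overline{\mathcal L}\subseteq\overline{W+\mathcal L}.$$
Finally, a coset of $\overline{\mathcal L}$ lies inside $W+\overline{\mathcal L}$ if it meets $W$, and is disjoint from $W+\overline{\mathcal L}$ otherwise. ∎

For $W=V$, the series (5) is an explicit lift to $V$ of the Cauchy sequence used in [C] and [BI]. It is built from approximate realizations, whereas (1) is built from the values of $\varphi$ alone.

## 5. Other averages

Section 2 used only that $(A_i)$ is a net of linear operators on $V$ satisfying
$$\|A_iy\|\le C\|y\|,\qquad \lim_i\|A_iA_jy-A_iy\|=0\quad\text{for all } j \text{ and } y.\tag{6}$$
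Conditions of this kind go back to Eberlein's abstract ergodic theorem [E]. Theorem 1 therefore holds, with the same proof, for every such net. One example is averaging along a single Følner sequence. Here are two more, followed by a case in which (1) requires no choices.

**Contractions.** Let $\|T\|\le1$ and $A_n=\frac1n\sum_{j=0}^{n-1}T^j$. Then $\|A_nT^j-A_n\|\le2j/n$, so (6) holds and we recover Cuneo's theorem. His Theorem 2.1 also allows the $a_n$ to lie in a normed space containing $V$. The series (5) covers that case, since its verification never uses $a_n\in V$.

**Flows.** Let $(\phi_t)$ be a continuous flow on a compact metric space $X$. On $V=C(X)$ put $A_tb=\frac1t\int_0^tb\circ\phi_s\,ds$. Averaging the bound $\|A_t(b\circ\phi_s)-A_tb\|_\infty\le 2s\|b\|_\infty/t$ over $s\in[0,r]$ gives
$$\|A_tA_rb-A_tb\|_\infty\le r\|b\|_\infty/t ,$$
so (6) holds. Thus, for any family $(f_t)_{t>0}$ in $C(X)$, if
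$$\inf_{b\in C(X)}\ \limsup_{t\to\infty}\frac1t\Bigl\|f_t-\int_0^tb\circ\phi_s\,ds\Bigr\|_\infty=0,$$
then the infimum is attained. Holanda [H, Section 1.1] obtains this for suspension flows and some other classes, and states the general case as open.

**A fixed formula for almost additive sequences.** With $T$ and $A_n$ as above, suppose that $(f_n)_{n\ge1}$ in $V$ satisfies
$$\|f_{m+n}-f_m-T^mf_n\|\le D\qquad(m,n\ge1).$$
Put $a_n=f_n/n$ and $n_j=2^{j^2}$. Then
$$v=a_{n_1}+\sum_{j\ge1}\bigl(a_{n_{j+1}}-A_{n_{j+1}}a_{n_j}\bigr)\tag{7}$$
is an additive realization of $(f_n)$.

To see this, put $f_0=0$ and $M=\|f_1\|+D$, so that $\|f_j\|\le jM$ by induction. The vector $\sum_{j=0}^{n-1}T^jf_k$ is within $nD$ of
$$\sum_{j=0}^{n-1}(f_{j+k}-f_j)=\sum_{j=0}^{k-1}(f_{n+j}-f_j).$$
The $j$-th term on the right is within $D+2jM\le(2j+1)M$ of $f_n$, so the right side is within $k^2M$ of $kf_n$. Dividing by $nk$ gives
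$$\|a_n-A_na_k\|\le \frac Dk+\frac{Mk}{n}.$$
Hence $d(a_{n_j})\le D/n_j\to0$, and the $j$-th term of the sum in (7) has norm at most $D2^{-j^2}+M2^{-2j-1}$. The series converges absolutely, and Step 3 gives $d(v)=0$.
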